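\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\udim}{\underline{\dim}\,}
\DeclareMathOperator{\Gr}{Gr}
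\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ent}{ent}

\title{Zeros and growth of friezes of acyclic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the growth of friezes coming from cluster categories of arbitrary acyclic quivers, wild ones included. We prove a Lee--Yang theorem: the $F$-polynomials of all rigid modules have no zeros in one fixed complex neighborhood of the positive orthant. Hence friezes have analytic growth rates, which extend the growth coefficient of affine type, and Euler characteristics of quiver Grassmannians of rigid modules obey a central limit theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper is about how fast the entries of a frieze grow. For a cluster category of affine type, the answer is given by a single invariant, because the infinite friezes of all tubes share one growth coefficient. This was proved in \cite{BFPT19} for type $A$, in \cite{BBGTY24} for type $D$, and in \cite{BFPTY26,PS26} for the remaining types. The growth coefficient is a Laurent polynomial, so the growth rate is an analytic function of the initial values of the frieze.

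Most quivers are wild. A connected wild quiver has no tubes, and if it has at least three vertices, its rigid modules go to infinity in infinitely many directions. We will show that growth is nevertheless analytic in each of these directions. The reason is a property of the complex zeros of the polynomials
\[
F_M(y)=\sum_e\chi(\Gr_e M)\,y^e ,
\]
which count the submodules of a module $M$.

\begin{thm}[Theorem~\ref{thm:main}]
For each acyclic quiver with $n$ vertices, there is an open set $\Omega\subset\CC^n$ containing $\RR_{>0}^n$ such that $F_M$ has no zero in $\Omega$ for any rigid module $M$.
\end{thm}

In particular, the intersection of \emph{all} cluster tori of an acyclic cluster variety contains a complex neighborhood of the positive part. Positivity of the coefficients does not explain this. For the $3$-Kronecker quiver, there are indecomposable modules whose $F$-polynomials have nonnegative coefficients and whose zeros accumulate at a positive point (Example~\ref{ex:trees}).

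Write $X_M$ for the cluster character of $M$ and $|M|$ for its total dimension.

\begin{thm}[Theorem~\ref{thm:growth}]
Let $M_1,M_2,\dots$ be rigid modules with $\udim M_k/|M_k|\to d$. Then $|M_k|^{-1}\log X_{M_k}$ converges on $\RR^n_{>0}$, with all its derivatives, to a real analytic function $\ell_d$ which depends only on $d$.
\end{thm}

In affine type, $\ell_d$ recovers the growth coefficient. In wild type, we find that all Auslander--Reiten orbits of rigid modules grow according to the same two analytic functions (Corollary~\ref{cor:types}). We also deduce that the numbers $\chi(\Gr_eM_k)$ are asymptotically Gaussian, and that they are log-concave on the exponential scale (Corollary~\ref{cor:clt}).

The use of zero-free regions to exclude phase transitions goes back to Yang and Lee \cite{YL52}; for their relation to central limit theorems, see \cite{LPRS16}. Our model is Teichm\"uller theory, where quasi-Fuchsian space plays the role of $\Omega$ and lengths of measured laminations are analytic \cite{Ker85}. Fock and Goncharov proposed extending such length functions to cluster varieties \cite{FG09}. For wild quivers, the real growth rate of the preprojective frieze with initial values $1$ was studied in \cite{LLMSS20}. The existence of real limits is the easy part of the second theorem, and the new point is analyticity. Kontsevich and Soibelman \cite{KS22} study the convergence of wall-crossing transformations when the variables are small. Here we need control at every positive point, uniformly over all clusters.

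The proof has three steps. First, we show that the coordinate change across the wall of an exceptional module is exponentially small in the dimension of that module (Section~\ref{sec:wall}). This uses the positivity of theta functions \cite{GHKK18} and Schofield's induction, in the form given in \cite{DW11}.

This estimate cannot simply be summed along a mutation sequence, since we have no control on how often such a sequence crosses walls of small modules. So, in a second step, we allow longer moves, in which two consecutive clusters only have to share one variable. Using the convexity of the imaginary cone, we join any two clusters by at most three \emph{monotone} sequences of such moves (Section~\ref{sec:ladders}).

Finally, we argue by induction on the number of variables in which two clusters differ (Section~\ref{sec:all}). Each move is bounded by the induction hypothesis. Monotonicity forces most moves to vanish to high order at the origin, and a Schwarz lemma then makes them summable.

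\section{Friezes and $F$-polynomials}

\subsection{Cluster characters}

In this section, we fix notation and describe the problem. Let $Q$ be an acyclic quiver with vertices $1,\dots,n$. Modules are finite dimensional complex representations of $Q$. We write $S_i$, $P_i$, $I_i$ for the simple, projective and injective modules at $i$, and $\tau$ for the Auslander--Reiten translate. A module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$, and \emph{exceptional} if it is also indecomposable.

\begin{notation}
Let $N=\ZZ^n$, with basis $e_1,\dots,e_n$. Let $N^*$ be the dual lattice, with dual basis $e_1^*,\dots,e_n^*$. We set $V=N^*\otimes\RR$ and $\one=\sum_i e_i^*$. We write $|\cdot|$ for the $\ell^1$-norm and $\|\cdot\|$ for the maximum norm. For $\theta\in V$ and a module $S$, we abbreviate $\theta(\udim S)$ to $\theta(S)$ and $|\udim S|$ to $|S|$.

The Euler form is $\langle d,e\rangle=\sum_i d_ie_i-\sum_{i\to j}d_ie_j$, where $d_i,e_i$ here denote coordinates. We set
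\[
\{d,e\}=\langle d,e\rangle-\langle e,d\rangle,\qquad Bd=\{-,d\}\in V ,
\]
and we fix $b\ge1$ with $\|Bd\|\le b|d|$ for all $d\in\CC^n$. Products and exponentials of vectors are taken coordinatewise.
\end{notation}

The cluster character of a module $M$ is
\begin{equation}\label{eq:CC}
X_M(x)=x^{g_M}F_M(\hat y),\qquad\text{where } g_M=-\langle-,\udim M\rangle \text{ and } \hat y_j=x^{Be_j}.
\end{equation}
The characters of the exceptional modules are the non-initial cluster variables of $Q$, and the $F_M$ are their $F$-polynomials \cite{CK06,DWZ10}.

\subsection{Growth of friezes}

\begin{definition}
Let $x\in\RR^n_{>0}$. The \emph{frieze of type $Q$ with initial values $x$} is the function $M\mapsto X_M(x)$.
\end{definition}

If $Q$ is affine, the restriction of a frieze to a tube of rank $r$ is an $r$-periodic infinite frieze pattern. Its \emph{growth coefficient} $s(x)$ is obtained by subtracting from an entry of row $r$ the entry of row $r-2$ in the same column. It is independent of the entry \cite{BFPT19} and of the tube \cite[Theorem 2.10]{PS26}.

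For a general sequence of modules, zeros can approach the positive orthant.

\begin{example}\label{ex:trees}
Let $Q$ have three arrows from $1$ to $2$. Let $T_k$ be the complete rooted binary tree of depth $k$, with bipartition $A_1\sqcup A_2$. Color its edges by the arrows of $Q$ so that adjacent edges have different colors. Let $M_k$ be the module with basis $A_i$ at the vertex $i$, in which an arrow sends $v\in A_1$ to its neighbor along the edge of that color, or to $0$ if there is none.

This is an indecomposable tree module, and $\chi(\Gr_eM_k)$ counts the subsets $A$ of the basis which span a submodule of dimension vector $e$, see \cite{Hau12}. The map $A\mapsto(A\cap A_1)\cup(A_2\setminus A)$ identifies the subsets spanning submodules with the independent sets of $T_k$. Hence $\lambda^{|A_2|}F_{M_k}(\lambda,\lambda^{-1})$ is the independence polynomial of $T_k$. The zeros of these polynomials accumulate at $\lambda=4$ by \cite[Proposition 2.1]{PR19}. So the zeros of the $F_{M_k}$ accumulate at $(4,1/4)$.
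\end{example}

We will prove that this never happens for rigid modules.

\section{Chambers, walls and theta functions}

In this section, we collect the results from the literature that we use, and we derive two lemmas from them.

\subsection{Stability}

Let $\theta\in V$. A module $S$ is \emph{$\theta$-semistable} if $\theta(S)=0$ and $\theta(S')\le0$ for all submodules $S'$. It is \emph{$\theta$-stable} if moreover $S\neq0$ and the inequality is strict for $0\ne S'\ne S$ \cite{Kin94}. We set
\begin{align*}
\cT_\theta&=\{S:\theta(S'')>0\text{ for all nonzero quotients $S''$ of $S$}\},\\
\cF_\theta&=\{S:\theta(S')<0\text{ for all nonzero submodules $S'$ of $S$}\}.
\end{align*}
These are a torsion class and a torsion-free class, and $\Hom(\cT_\theta,\cF_\theta)=0$. If $S$ is $\theta$-semistable, then $\Hom(\cT_\theta,S)=0=\Hom(S,\cF_\theta)$.

Let $E$ be exceptional and $c=\udim E$. Then $c$ is primitive, since $\langle c,c\rangle=1$. The \emph{wall} of $E$ is the set $D(E)$ of all $\theta$ for which $E$ is semistable. It is a rational polyhedral cone which spans $c^\perp$, and its relative interior $D^\circ(E)$ is the set where $E$ is stable \cite[Theorem 6.1]{Sch92}.

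\begin{proposition}[{\cite[Theorem 5.1]{DW11}}]\label{prop:DW}
Let $\theta$ be a rational point in the relative interior of a facet of $D(E)$. Then there are $\theta$-stable exceptional modules $E_1,E_2$, with dimension vectors $c_1,c_2$, and positive integers $k_1,k_2$ such that
\[
c=k_1c_1+k_2c_2,\qquad k_1^2+k_2^2-mk_1k_2=1,\qquad\text{where } m=|\{c_1,c_2\}| .
\]
\end{proposition}

\begin{proof}
The cited theorem says that the $\theta$-stable decomposition of $c$ involves exactly two dimension vectors $c_1,c_2$, and that in a suitable order $\langle c_1,c_2\rangle=0$ and $\langle c_2,c_1\rangle\le0$. Since $E$ has a dense orbit, the moduli space of $\theta$-semistable modules of dimension vector $c$ is a point. So there is only one stable module $E_i$ of dimension vector $c_i$. As stability is an open condition, $E_i$ is exceptional. The equation is now $\langle c,c\rangle=1$.
\end{proof}

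\subsection{Chambers}

By an \emph{exceptional object} we mean an exceptional module $U$ or one of the symbols $P_j[1]$. We attach to it two modules and a vector:
\[
(U^+,U^-,g(U))=
\begin{cases}
(U,\ \tau U,\ \langle\udim U,-\rangle)&\text{if $U$ is a module,}\\
(0,\ I_j,\ -e_j^*)&\text{if $U=P_j[1]$.}
\end{cases}
\]
Note that $g(U)=g_{U^-}$ whenever $U^-\neq0$. Two exceptional objects $U_1,U_2$ are \emph{compatible} if $\Hom(U_1^+,U_2^-)=0=\Hom(U_2^+,U_1^-)$. A \emph{chamber} $t$ is a maximal set of pairwise compatible exceptional objects. We write $C_t\subset V$ for the cone spanned by the $g(U)$ with $U\in t$. The following facts are standard.

\begin{enumerate}[(C1)]
\item For each chamber, the $g(U)$ form a basis of $N^*$. The cones $C_t$ are the maximal cones of a fan, namely the $g$-vector fan of the cluster algebra. Any two chambers are joined by a sequence in which consecutive chambers have $n-1$ common elements. The common facet of two such chambers lies in the wall of an exceptional module \cite{BMRRT06,CK06,BST19}.

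\item The classes $\cT_t=\Fac\bigoplus_{U\in t}U^+$ and $\cF_t=\Sub\bigoplus_{U\in t}U^-$ form a torsion pair, which equals $(\cT_\theta,\cF_\theta)$ for $\theta$ in the interior of $C_t$. The map $t\mapsto\cT_t$ is a bijection onto the classes $\Fac L$ with $L$ rigid \cite{AIR14,BST19,Asa21}. We order chambers by inclusion of their torsion classes.

\item Let $\sigma$ be a set of $n-r$ pairwise compatible exceptional objects. There are an acyclic quiver $Q_\sigma$ with $r$ vertices and an order isomorphism $t\mapsto\bar t$ from the chambers containing $\sigma$ to the chambers of $Q_\sigma$, such that $\#(t\cap t')=n-r+\#(\bar t\cap\bar t')$. See \cite{GL91,Jas15} and \cite[Section 4]{Asa21}.
\end{enumerate}

The largest chamber is $t_+=\{P_1,\dots,P_n\}$ and the smallest is $t_-=\{P_1[1],\dots,P_n[1]\}$. Their cones are the positive and the negative orthant. By the maximality of a chamber,
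\begin{equation}\label{eq:member}
U\in t\quad\Longleftrightarrow\quad U^+\in\cT_t\ \text{ and }\ U^-\in\cF_t .
\end{equation}

\subsection{Theta functions}

We use the cluster scattering diagram of $Q$ with principal coefficients \cite{GHKK18}, drawn in $V$. Its monomials are $y^dz^m$ with $d\in N$ and $m\in N^*$, and we put $Y^d=y^dz^{Bd}$. A wall with primitive normal vector $c\geq 0$ carries a power series $f$ in $Y^c$, and crossing it multiplies $z^m$ by $f^{\pm m(c)}$. The product of these automorphisms along a path depends only on the endpoints. We need three facts.

\begin{enumerate}[(T1)]
\item The diagram agrees with the stability scattering diagram of $Q$ \cite[Theorems 1.1, 1.3 and 1.5]{Bri17}. In particular, at a general point $\theta$ of a wall, the order of vanishing of $f-1$ is at least the smallest dimension of a nonzero $\theta$-semistable module. At a general point of $D(E)$, the semistable modules are the direct sums of copies of $E$, and $f=1+Y^{\udim E}$.

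\item For each $m\in N^*$ there is a theta function $\vartheta_m$. Its expansion in the chamber $t$ is $z^mG^t_m(Y)$, where $G^t_m$ is a polynomial with nonnegative coefficients and constant term $1$. Expansions in different chambers are related by wall-crossing. If $m\in C_t$, then $G^t_m=1$ and $\vartheta_m$ is the cluster monomial with $g$-vector $m$. See \cite[Theorems 0.3 and 3.5, Corollary 3.9, Proposition 7.1]{GHKK18}. All $G_m^t$ are polynomials because $C_{t_+}+C_{t_-}=V$.

\item Write $F_m=G_m^{t_+}$, so that $F_{g_M}=F_M$ for every rigid module $M$. Then
\[
F_u(y)F_v(y)=\sum_{d\ge0}\mu(u,v;d)\,y^dF_{u+v+Bd}(y),\qquad \mu(u,v;d)\ge0,\quad\mu(u,v;0)=1 .
\]
Here $\mu(u,v;d)$ is the weighted number of pairs of broken lines with initial exponents $u,v$ and total bending $d$ which end at a fixed general point close to $u+v+Bd$. All weights are positive \cite[Theorem 1.13 and Proposition 6.4]{GHKK18}.
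\end{enumerate}

\begin{lemma}\label{lm:binomial}
Let $E$ be exceptional with dimension vector $c$. Let $u,v\in N^*$ satisfy $u(c)=-v(c)=r>0$, and let $0\le j\le r$. If $u+v+jBc\in D^\circ(E)$, then $\mu(u,v;jc)\ge\binom rj$.
\end{lemma}

\begin{proof}
Choose the endpoint $\zeta$ close to $u+v+jBc$ with $\zeta(c)>0$. For $u$, take the broken line without bends. The ray $\zeta+\RR_{>0}(v+jBc)$ meets $c^\perp$ at a point close to $\zeta$, hence at a general point of $D(E)$. For $v$, take the broken line which bends only at that point, using the term $\binom rjY^{jc}$ of $(1+Y^c)^r$.
\end{proof}

\subsection{Transition functions}

Let $y\in\RR^n_{>0}$ and let $t$ be a chamber. By (T2), the map $m\mapsto\log F_m(y)$ is additive on $C_t\cap N^*$. So there is a unique vector $a_t(y)\in\RR^n$ with
\begin{equation}\label{eq:a}
F_m(y)=\exp\bigl(-m(a_t(y))\bigr)\qquad\text{for all } m\in C_t\cap N^* .
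\end{equation}
We set $Y_t(y)=y\exp(Ba_t(y))$. These are the coordinates $Y$ of the chamber $t$, expressed in those of $t_+$. Thus (T2) gives
\begin{equation}\label{eq:G}
F_m(y)=\exp\bigl(-m(a_t(y))\bigr)\,G^t_m(Y_t(y))\qquad\text{for all } m\in N^* .
\end{equation}
If $C_t$ and $C_{t'}$ have a common facet in $D(E)$ and $c=\udim E$, then (T1) gives
\begin{equation}\label{eq:onewall}
a_{t'}-a_t=\pm\log(1+Y_t^c)\,c,\qquad Y_{t'}^c=Y_t^c .
\end{equation}
By (C1) and \eqref{eq:onewall}, each $Y_t$ is an analytic diffeomorphism of $\RR^n_{>0}$.

\begin{definition}
The \emph{transition function} $h_{t,t'}$ of two chambers is defined by
\[
a_{t'}-a_t=h_{t,t'}\circ Y_t .
\]
\end{definition}

We have $Y_{t'}=Y_t\exp(Bh_{t,t'}(Y_t))$ and $h_{t_+,t}=a_t$. By (C1) and \eqref{eq:onewall}, the function $h_{t,t'}$ is given near $0$ by a convergent power series. The wall-crossing automorphism from $t'$ to $t$ multiplies $z^m$ by $\exp(-m(h_{t,t'}(Y)))$.

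\begin{lemma}\label{lm:order}
Let $t_0<t_1<\dots<t_k$ be chambers. Then there are pairwise distinct dimension vectors $d_1,\dots,d_k$ such that $h_{t_{j-1},t_j}$ and $h_{t_j,t_{j-1}}$ vanish to order at least $|d_j|$ at $0$.
\end{lemma}

\begin{proof}
Choose general points $\theta_j\in C_{t_j}$. The class $\cT_{t_j}\cap\cF_{t_{j-1}}$ is nonzero, because $t_{j-1}<t_j$. Let $d_j$ be the dimension vector of a nonzero module of smallest dimension in it. Then $\theta_i(d_j)<0$ for $i<j$ and $\theta_i(d_j)>0$ for $i\ge j$. So the $d_j$ are distinct.

Let $\theta$ lie on the segment from $\theta_{j-1}$ to $\theta_j$. Then
\[
\cT_{t_{j-1}}=\cT_{\theta_{j-1}}\cap\cT_{\theta_j}\subset\cT_\theta,\qquad
\cF_{t_j}=\cF_{\theta_{j-1}}\cap\cF_{\theta_j}\subset\cF_\theta .
\]
Hence every $\theta$-semistable module lies in $\cF_{t_{j-1}}\cap\cT_{t_j}$. By (T1), every wall-crossing along the segment is trivial in degrees less than $|d_j|$, and so is their product.
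\end{proof}

\section{Crossing a single wall}\label{sec:wall}

In this section, we show that the quantity $Y_t^c$ in \eqref{eq:onewall} decays exponentially in $|c|$. We first place all the vectors $a_t$ on the boundary of one convex body. We then estimate the faces of this body by induction on $|c|$.

\begin{notation}
We fix $K>0$ and set
\[
H=\prod_{i=1}^nF_{I_i},\qquad \cY=\{y\in\RR^n_{>0}:H(y)\le e^K\}.
\]
These sets exhaust $\RR^n_{>0}$ as $K$ grows. Since $F_{I_i}(y)\ge1+y_i$, we have $\|y\|\le e^K$ on $\cY$. Constants may depend on $Q$ and $K$, but never on a chamber, a module or a point of $\cY$.
\end{notation}

\subsection{A convex body}\label{sec:body}

Let $y\in\cY$. By (T2) and (T3), the function $m\mapsto\log F_m(y)$ is nonnegative and subadditive. It takes the value $0$ at $e_i^*$ and the value $\log F_{I_i}(y)$ at $-e_i^*$, so it is at most $K\|m\|$. Therefore the limit
\[
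\varphi(m)=\varphi_y(m)=\lim_{k\to\infty}\frac1k\log F_{km}(y)
\]
exists, and it extends to a convex, positively homogeneous, $K$-Lipschitz function on $V$. There is thus a compact convex set $\Pi\subset\RR^n$ with
\[
\varphi(\theta)=\max_{a\in\Pi}\bigl(-\theta(a)\bigr).
\]
Let $\Pi(\theta)$ be the face on which the maximum is attained. We will use the following properties.

\begin{enumerate}[(P1)]
\item Every $a\in\Pi$ satisfies $a\ge0$ and $|a|\le K$. This follows by taking $\theta=\pm e_i^*$.
\item If $\theta\in C_t$, then $a_t(y)\in\Pi(\theta)$. Indeed, by \eqref{eq:a} the convex function $\varphi$ agrees with the linear function $\theta\mapsto-\theta(a_t)$ on the full-dimensional cone $C_t$.
\item If $a\in\Pi(\theta)$ and $a'\in\Pi(\theta')$, then $(\theta'-\theta)(a'-a)\le0$.
\item As $s\to0^+$, we have $\varphi(\theta+s\xi)=\varphi(\theta)+s\max_{\Pi(\theta)}(-\xi)+o(s)$.
\end{enumerate}

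In Dynkin type, $\Pi$ is a generalized associahedron, as in \cite{BCDMTY24}.

\begin{notation}
For $a\in\Pi$ and $d\in N$, we set $w_a(d)=\log y^d+\{d,a\}$. Thus $w_{a_t}(d)=\log Y_t^d$. For an exceptional module $E$ with dimension vector $c$ and for $\theta\in D^\circ(E)$, we set
\[
W(E,\theta)=\max_{a\in\Pi(\theta)}w_a(c),\qquad \kappa(E,\theta)=\log\bigl(1+e^{W(E,\theta)}\bigr).
\]
We write $\osc$ for the difference between the maximum and the minimum of a function.
\end{notation}

The next lemma extends \eqref{eq:onewall}, as an inequality, to points of a wall which need not lie in any cone $C_t$.

\begin{lemma}\label{lm:width}
Let $E$, $c$ and $\theta$ be as above. For every $\xi\in V$, we have
\[
\osc_{\Pi(\theta)}\xi\ \ge\ |\xi(c)|\,\kappa(E,\theta).
\]
In particular, $\kappa(E,\theta)\le K/|c|$.
\end{lemma}

\begin{proof}
Let $\ent(\lambda)=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$ for $\lambda\in[0,1]$. Suppose that $u,v\in V$ satisfy $u(c)=-v(c)=r>0$ and $u+v+\lambda rBc\in D^\circ(E)$. We claim that
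\begin{equation}\label{eq:entropy}
\varphi(u)+\varphi(v)\ \ge\ r\bigl(\ent(\lambda)+\lambda\log y^c\bigr)+\varphi(u+v+\lambda rBc).
\end{equation}
By continuity, we may assume that $u,v,\lambda$ are rational. For sufficiently divisible $k$, (T3) and Lemma~\ref{lm:binomial} give
\[
F_{ku}F_{kv}\ \ge\ \binom{kr}{k\lambda r}\,y^{k\lambda rc}\,F_{k(u+v+\lambda rBc)} .
\]
We obtain \eqref{eq:entropy} by taking logarithms, dividing by $k$ and letting $k\to\infty$.

For the lemma, we may assume that $\xi(c)=1$. Apply \eqref{eq:entropy} to $u=\theta/2+r\xi$ and $v=\theta/2-r\xi$, and compare the terms of first order as $r\to0^+$. Since $-(Bc)(a)=\{c,a\}$, property (P4) yields
\[
\osc_{\Pi(\theta)}\xi\ \ge\ \ent(\lambda)+\lambda W(E,\theta).
\]
The maximum of the right hand side over $\lambda$ is $\kappa(E,\theta)$. The last assertion follows from (P1) with $\xi=\one$.
\end{proof}

\subsection{Exponential decay}

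We now move along a wall in the direction $Bc$ until the module splits into two smaller ones. This is the attractor flow of wall-crossing theory \cite{KS14}.

\begin{proposition}\label{prop:decay}
There is a constant $\varepsilon\in(0,1]$ such that
\[
W(E,\theta)-\kappa(E,\theta)\ \le\ -\varepsilon(|E|+1)
\]
for all $y\in\cY$, all exceptional modules $E$ and all $\theta\in D^\circ(E)$.
\end{proposition}

\begin{proof}
Write $c=\udim E$, $W=W(E,\theta)$ and $\kappa=\kappa(E,\theta)$. We have $e^{W-\kappa}=1-e^{-\kappa}$, so Lemma~\ref{lm:width} gives
\begin{equation}\label{eq:base}
e^{W-\kappa}\le\min\bigl(1-e^{-K},\ K/|c|\bigr).
\end{equation}
Let $L_0=\max(1,Ke^{2K+1})$, and choose $\varepsilon\in(0,1]$ with $e^{-\varepsilon(L_0+1)}\ge1-e^{-K}$. If $|c|\le L_0$, the claim follows from the first bound in \eqref{eq:base}. If $L_0<|c|\le2K/\varepsilon$, the second bound gives $W-\kappa\le-2K-1\le-\varepsilon(|c|+1)$.

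So assume that $|c|>\max(1,2K/\varepsilon)$ and that the claim holds for smaller modules. We show that even $W\le-\varepsilon(|c|+1)$.

\smallskip\noindent
\underline{Step 1}: Let $\theta'$ be a rational point in the relative interior of a facet of $D(E)$. We show that
\begin{equation}\label{eq:facet}
\min_{a\in\Pi(\theta')}w_a(c)\ \le\ -\varepsilon(|c|+1).
\end{equation}
Take $E_i,c_i,k_i,m$ from Proposition~\ref{prop:DW}, numbered so that $k_1|c_1|\ge|c|/2$. Put $W_i=W(E_i,\theta')$ and $\kappa_i=\kappa(E_i,\theta')$. Let $\Delta$ be the oscillation of $a\mapsto w_a(c)$ on $\Pi(\theta')$, which is also the oscillation of $Bc$. Lemma~\ref{lm:width}, applied to $E_1$ and to $E_2$, gives $\Delta\ge mk_2\kappa_1$ and $\Delta\ge mk_1\kappa_2$. Hence
\[
\Bigl(k_1-\frac1{k_1}\Bigr)\kappa_1+k_2\kappa_2\ \le\ \frac{k_1^2-1+k_2^2}{mk_1k_2}\,\Delta=\Delta .
\]
The maximum of $w_a(c)$ on $\Pi(\theta')$ is at most $k_1W_1+k_2W_2$. So its minimum is at most
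\begin{align*}
k_1W_1+k_2W_2-\Delta
&\le k_1(W_1-\kappa_1)+k_2(W_2-\kappa_2)+\frac{\kappa_1}{k_1}\\
&\le-\varepsilon(|c|+k_1+k_2)+\frac{K}{k_1|c_1|}\\
&\le-\varepsilon(|c|+2)+\frac{2K}{|c|} .
\end{align*}
In the second line we used the induction hypothesis and Lemma~\ref{lm:width}. Since $2K/|c|<\varepsilon$, this proves \eqref{eq:facet}.

\smallskip\noindent
\underline{Step 2}: The support of $E$ is connected and has at least two vertices. Let $j$ be a sink of it. Then $S_j$ is a submodule of $E$, and $(Bc)(e_j)$ is the sum of $\dim E_i$ over the arrows $i\to j$, where $E_i$ now denotes the space at the vertex $i$. This sum is positive. Hence the ray $\theta+\RR_{\ge0}Bc\subset c^\perp$ meets the relative boundary of $D(E)$ at a point $\theta+sBc$ with $s>0$.

There are points $\theta'=\theta+sBc+\zeta$ as in Step 1 with $\zeta$ arbitrarily small. For $a\in\Pi(\theta)$ and $a'\in\Pi(\theta')$, properties (P3) and (P1) give
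\[
s\bigl(w_a(c)-w_{a'}(c)\bigr)=s\,(Bc)(a'-a)\le-\zeta(a'-a)\le2K\|\zeta\| .
\]
By \eqref{eq:facet}, we get $W\le-\varepsilon(|c|+1)+2K\|\zeta\|/s$. Letting $\zeta\to0$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor:decay}
If a facet of $C_t$ lies in $D(E)$ and $c=\udim E$, then $Y_t(y)^c\le e^{K-\varepsilon|c|}$ for all $y\in\cY$.
\end{corollary}

\begin{proof}
Take $\theta$ in the relative interior of the facet. Then $\theta\in D^\circ(E)$, and $\log Y_t^c\le W(E,\theta)$ by (P2). Now use Proposition~\ref{prop:decay} and $\kappa(E,\theta)\le K$.
\end{proof}

\section{Monotone sequences of chambers}\label{sec:ladders}

In this section, we construct the sequences of chambers along which we will compose transition functions.

\begin{definition}
A \emph{ladder} is a strictly increasing or strictly decreasing finite sequence of chambers in which any two consecutive chambers have a common element.
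\end{definition}

Our plan is to follow a straight line in $V$ which avoids the imaginary cone. The line may leave the union of the cones $C_t$, but each of its points is still close to some exceptional object, in a sense which we now make precise.

\subsection{The imaginary cone}

Let $\mathcal W$ be the Weyl group of $Q$. It is generated by the reflections $\alpha\mapsto\alpha-(\alpha,e_i)e_i$, where $(d,e)=\langle d,e\rangle+\langle e,d\rangle$. We set
\[
Z=\{\alpha\in\RR^n:\pi\alpha\ge0\text{ for all }\pi\in\mathcal W\},\qquad Z^*=\{\langle\alpha,-\rangle:\alpha\in Z\}\subset V .
\]
These are closed convex cones. The cone $Z$ contains the positive imaginary roots, since $\mathcal W$ permutes them. It also contains every limit of vectors $\beta_k/|\beta_k|$, where the $\beta_k$ are positive roots with $|\beta_k|\to\infty$, since each $\pi\in\mathcal W$ makes only finitely many positive roots negative.

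\begin{lemma}\label{lm:outside}
The cone $Z^*$ contains no interior point of a cone $C_t$.
\end{lemma}

\begin{proof}
We first recall why $(\alpha,\alpha)\le0$ for $\alpha\in Z$. Given $\eta>0$, choose $\beta\in\mathcal W\alpha$ such that $|\beta|$ is within $\eta$ of its infimum on this orbit. Then $(\beta,e_i)\le\eta$ for all $i$. So $(\alpha,\alpha)=(\beta,\beta)\le\eta|\beta|\le\eta(|\alpha|+\eta)$, and we let $\eta\to0$.

Now let $\langle\alpha,-\rangle$ be an interior point of $C_t$. If $P_j[1]\in t$, then the modules in $t$ vanish at $j$, and so $\alpha_j<0$. If $t$ consists of modules, then $\alpha$ is a positive combination of dimension vectors of summands of a rigid module, and so $\langle\alpha,\alpha\rangle>0$. In both cases $\alpha\notin Z$.
\end{proof}

For an exceptional object $U$, consider the open set
\[
O(U)=\{\theta\in V:U^+\in\cT_\theta\text{ and }U^-\in\cF_\theta\},
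\]
as in \cite[Section 4]{Asa21}.

\begin{lemma}\label{lm:cover}
Every $\theta\in V\setminus Z^*$ lies in $O(U)$ for some exceptional object $U$.
\end{lemma}

\begin{proof}
Every $\beta\in N$ can be written as $\udim L-\udim P$, with $P$ projective and $\Hom(P,L)=0$. To see this, run through the vertices from sources to sinks, and cancel a negative coordinate at $j$ by adding a multiple of $\udim P_j$. We take $L$ general in its dimension vector. By Kac's canonical decomposition \cite{Kac82}, $L$ is a direct sum of indecomposables without extensions between different summands, and each summand is exceptional or has an imaginary root as dimension vector. Thus
\begin{equation}\label{eq:canonical}
\beta=z+\sum_U\lambda_U\,\udim U,\qquad z\in Z .
\end{equation}
Here $U$ runs through the exceptional objects which are summands of $L\oplus P[1]$, the $\lambda_U$ are their multiplicities, and $\udim P_j[1]=-\udim P_j$. These objects are pairwise compatible, so there are at most $n$ of them.

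For each such $U$, we claim that
\begin{equation}\label{eq:margin}
\begin{aligned}
\langle\beta,\udim S\rangle&\ge\lambda_U&&\text{for all nonzero quotients $S$ of $U^+$},\\
\langle\beta,\udim S\rangle&\le-\lambda_U&&\text{for all nonzero submodules $S$ of $U^-$}.
\end{aligned}
\end{equation}
The left hand side is $\dim\Hom(L,S)-\dim\Ext^1(L,S)-\dim\Hom(P,S)$. In the first case, the last two terms vanish and the first is at least $\lambda_U$. In the second case, the first term vanishes since $\Hom(L,U^-)=0$. Moreover, $\Ext^1(U,S)\cong\Hom(S,\tau U)^*\ne0$ if $U$ is a module, and $\Hom(P_j,S)\ne0$ if $U=P_j[1]$. This proves \eqref{eq:margin}.

Write $\theta=\langle\alpha,-\rangle$, choose $\beta_k\in N$ with $\beta_k/k\to\alpha$, and decompose each $\beta_k$ as in \eqref{eq:canonical}. After passing to a subsequence, the number of terms is constant, and in each term either $U$ is constant or $|U|\to\infty$. If $\limsup\lambda_U/k>0$ for some constant $U$, then $\theta\in O(U)$ by \eqref{eq:margin}.

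Otherwise, the terms with constant $U$ are $o(k)$. The remaining terms, including $z$, are nonnegative vectors, so each of them is $O(k)$. After dividing by $k$ and passing to a further subsequence, each of them converges to a point of $Z$. Then $\alpha\in Z$, contrary to our assumption.
\end{proof}

\subsection{Constructing ladders}

The next lemma is a form of Bongartz completion \cite{Bon81}. For general algebras, see \cite{CWZ23}.

\begin{lemma}\label{lm:join}
Let $t$ be a chamber and let $U$ be an exceptional object with $\Hom(\cT_t,U^-)=0$. Then the smallest torsion class containing $\cT_t$ and $U^+$ is the torsion class of a chamber.
\end{lemma}

\begin{proof}
We may assume that $U$ is a module. Write $\cT_t=\Fac L$ with $L$ rigid. By assumption, $\Ext^1(U,L)=0$. Let
\[
0\to U^k\to L'\to L\to0
\]
be a universal extension, so that $\Ext^1(L',U)=0$. The sequence shows that $\Ext^1(U,L')=0$ and $\Ext^1(L',L)=0$, and then that $\Ext^1(L',L')=0$. So $U\oplus L'$ is rigid, and $\Fac(U\oplus L')$ is the torsion class of a chamber by (C2). It contains $U$ and $L$, and it lies in every torsion class containing them.
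\end{proof}

\begin{proposition}\label{prop:ladder}
If $n\ge2$, then any two chambers are joined by a concatenation of at most three ladders.
\end{proposition}

\begin{proof}
Number the vertices so that arrows increase the label. Then the chambers
\[
\{P_1[1],\dots,P_j[1],P_{j+1},\dots,P_n\},\qquad 0\le j\le n,
\]
form a ladder from $t_+$ to $t_-$. So it is enough to join each chamber $t$ by one ladder to $t_-$ or to $t_+$.

Let $\theta$ be an interior point of $C_t$, and put $\theta(s)=\theta+s\one$. The cone $Z^*$ is convex and does not contain $\theta$, by Lemma~\ref{lm:outside}. So it misses one of the two half-lines $s\le0$ and $s\ge0$. The two cases are exchanged by vector space duality, which swaps $U^+$ with $U^-$ and torsion classes with torsion-free classes. We treat the first case.

Choose $s_0<0$ such that $\theta(s_0)$ is interior to $C_{t_-}$. By Lemma~\ref{lm:cover} and compactness, there are numbers $s_0<s_1<\dots<s_k=0$ and exceptional objects $U_1,\dots,U_k$ such that
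\[
\theta(s)\in O(U_j)\qquad\text{for } s_{j-1}\le s\le s_j .
\]
For $1\le j\le k$, let $\cT^j$ be the smallest torsion class containing $U_1^+,\dots,U_j^+$. Put $\cT^{k+1}=\cT_t$. The classes $\cT_{\theta(s)}$ increase with $s$, so
\[
\cT^j\subset\cT_{\theta(s_{j-1})}\qquad\text{for }1\le j\le k+1 .
\]
In particular, $0=\cT^1\subset\dots\subset\cT^k\subset\cT^{k+1}$. Since $U_j^-\in\cF_{\theta(s_j)}$, we also get
\begin{equation}\label{eq:hom}
\Hom(\cT^i,U_j^-)=0\qquad\text{for }i\le j+1 .
\end{equation}
By Lemma~\ref{lm:join} and induction, each $\cT^j$ is the torsion class of a chamber $t_j$. By \eqref{eq:member} and \eqref{eq:hom}, the object $U_j$ belongs to both $t_j$ and $t_{j+1}$. After deleting repetitions, $t_-=t_1\le\dots\le t_{k+1}=t$ is a ladder.
\end{proof}

Applying the proposition to the quivers $Q_\sigma$ of (C3), we obtain the form we need.

\begin{corollary}\label{cor:ladder}
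Let $2\le r\le n$, and let $t,t'$ be chambers with at least $n-r$ common elements. Then $t$ and $t'$ are joined by a concatenation of at most three ladders in which consecutive chambers have at least $n-r+1$ common elements.
\end{corollary}

\section{All rigid modules have a common zero-free region}\label{sec:all}

\subsection{Complex neighborhoods}

In this section, we extend all transition functions to complex domains of uniform size. For a chamber $t$, let $\cY_t=Y_t(\cY)$. By \eqref{eq:G},
\[
\cY_t=\Bigl\{Y\in\RR^n_{>0}:\ \prod_{i=1}^nG^t_{e_i^*}(Y)\,G^t_{-e_i^*}(Y)\le e^K\Bigr\}.
\]
The polynomial on the right has nonnegative coefficients and constant term $1$. So $\cY_t$ contains all sufficiently small positive vectors, and $s\cY_t\subset\cY_t$ for $0<s\le1$. By (P1) and (P2), every $Y\in\cY_t$ satisfies $\|Y\|\le R$, where $R=e^{K+bK}$.

\begin{definition}
For $\delta>0$, let $\Omega_t(\delta)$ be the connected open set
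\[
\Omega_t(\delta)=\{Ye^v:Y\in\cY_t,\ v\in\CC^n,\ \|v\|<\delta\}\ \cup\ \{Y\in\CC^n:\|Y\|<\delta\}.
\]
A pair of chambers $(t,t')$ is \emph{$(\delta,C)$-controlled} if the restriction of $h_{t,t'}$ to $\cY_t$ extends to a holomorphic map on $\Omega_t(\delta)$ with $|h_{t,t'}|\le C$.
\end{definition}

The Taylor series at $0$ of such an extension is the power series considered in Lemma~\ref{lm:order}.

\begin{lemma}\label{lm:schwarz}
Let $0<\delta\le1$. There is a constant $\eta>0$, independent of $t$, with the following property. If $h\colon\Omega_t(\delta)\to\CC^n$ is holomorphic, satisfies $|h|\le C$ and vanishes to order at least $D$ at $0$, then $|h|\le Ce^{-\eta D}$ on $\Omega_t(\delta/2)$.
\end{lemma}

\begin{proof}
Consider the bounded plane domain
\[
\Sigma=\{\zeta\in\CC:|\zeta|<\delta/(2R)\}\ \cup\ \{se^u:0<s\le1,\ u\in\CC,\ |u|<\delta/2\}.
\]
It contains $0$ and $1$. Let $Y\in\Omega_t(\delta/2)$ and $\zeta\in\Sigma$. Then $\zeta Y\in\Omega_t(\delta)$, because $\|Y\|<2R$, $|\zeta|<2$ and $s\cY_t\subset\cY_t$. So $\zeta\mapsto h(\zeta Y)$ is holomorphic on $\Sigma$, is bounded by $C$, and vanishes to order at least $D$ at $0$.

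Let $G_\Sigma>0$ be the Green function of $\Sigma$ with pole at $0$. The maximum principle gives $\log|h(\zeta Y)|\le\log C-D\,G_\Sigma(\zeta)$. We take $\eta=G_\Sigma(1)$.
\end{proof}

\subsection{Composing transition functions}

\begin{proposition}\label{prop:control}
For each $1\le r\le n$, there are constants $\delta_r\in(0,1]$ and $C_r$ such that every pair of chambers with at least $n-r$ common elements is $(\delta_r,C_r)$-controlled.
\end{proposition}

\begin{proof}
We use induction on $r$.

\smallskip\noindent
\underline{Case $r=1$}: By \eqref{eq:onewall}, we have to extend and bound $\log(1+Y^c)\,c$. If $\delta\le\varepsilon/2$, then Corollary~\ref{cor:decay} shows that
\[
|Y^c|\le e^{K-\varepsilon|c|/2}\qquad\text{on }\Omega_t(\delta).
\]
Choose $L_1$ such that the right hand side is at most $1/2$ for $|c|\ge L_1$, and let $\delta_1=\min(\varepsilon/2,1/L_1)$. If $|c|\ge L_1$, the function is holomorphic on $\Omega_t(\delta_1)$, and its norm is at most $2|c|e^{K-\varepsilon|c|/2}$. If $|c|<L_1$, then at each point of $\Omega_t(\delta_1)$ we have $|\arg Y^c|<1$ or $|Y^c|\le1/2$. So the principal logarithm is again holomorphic, and it is bounded because $|Y^c|\le e^K$. In both cases we get a bound independent of $c$ and $t$.

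\smallskip\noindent
\underline{Case $r\ge2$}: Put $\delta=\delta_{r-1}$ and $C=C_{r-1}$, and take $\eta$ from Lemma~\ref{lm:schwarz}. Let $t=t_0,t_1,\dots,t_k=t'$ be a sequence as in Corollary~\ref{cor:ladder}. Each pair $(t_{j-1},t_j)$ is $(\delta,C)$-controlled. Write $h_j=h_{t_{j-1},t_j}$, and let $\gamma_j$ be the supremum of $|h_j|$ on $\Omega_{t_{j-1}}(\delta/2)$. We apply Lemmas~\ref{lm:order} and~\ref{lm:schwarz} to each of the three ladders and obtain
\begin{equation}\label{eq:sum}
\sum_{j=1}^k\gamma_j\ \le\ 3C\sum_{d\in\ZZ^n_{\ge0}}e^{-\eta|d|}=\frac{3C}{(1-e^{-\eta})^n}=:\Gamma .
\end{equation}
Note that $\Gamma$ does not depend on the length $k$.

The map $\Phi_j(Y)=Y\exp(Bh_j(Y))$ sends $\cY_{t_{j-1}}$ onto $\cY_{t_j}$. We claim that
\begin{equation}\label{eq:inclusion}
\Phi_j\bigl(\Omega_{t_{j-1}}(\rho)\bigr)\subset\Omega_{t_j}\bigl(\rho\,e^{4b\gamma_j/\delta}\bigr)\qquad\text{for }0<\rho\le\delta/2 .
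\end{equation}
If $\|Y\|<\rho$, then $\|\Phi_j(Y)\|<\rho e^{b\gamma_j}$, as required. Now let $Y\in\cY_{t_{j-1}}$ and $\|v\|<\rho$. Then
\[
\Phi_j(Ye^v)=\Phi_j(Y)e^{v'},\qquad\text{where } v'=v+B\bigl(h_j(Ye^v)-h_j(Y)\bigr).
\]
The Schwarz lemma on the polydisc $\|v\|<\delta/2$ gives $|h_j(Ye^v)-h_j(Y)|\le4\gamma_j\|v\|/\delta$. Hence $\|v'\|\le(1+4b\gamma_j/\delta)\|v\|$, which proves \eqref{eq:inclusion}.

Set $\delta_r=\frac\delta2e^{-4b\Gamma/\delta}$. By \eqref{eq:sum} and \eqref{eq:inclusion}, each composition $\Phi_{j-1}\circ\dots\circ\Phi_1$ is holomorphic on $\Omega_t(\delta_r)$ and maps this set into $\Omega_{t_{j-1}}(\delta/2)$. Therefore
\[
\sum_{j=1}^kh_j\circ\Phi_{j-1}\circ\dots\circ\Phi_1
\]
is holomorphic on $\Omega_t(\delta_r)$ and bounded by $C_r=\Gamma$. At a point $Y_t(y)$ with $y\in\cY$, it equals $\sum_j(a_{t_j}(y)-a_{t_{j-1}}(y))=a_{t'}(y)-a_t(y)$. So it extends $h_{t,t'}$.
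\end{proof}

\subsection{Main result}

We can now prove the two theorems stated in the introduction.

\begin{theorem}\label{thm:main}
Let $Q$ be an acyclic quiver with $n$ vertices. There is a simply connected open set $\Omega\subset\CC^n$ containing $\RR^n_{>0}$ such that $F_M$ has no zero in $\Omega$ for any rigid module $M$. Moreover, the holomorphic functions
\[
\frac1{|M|}\log F_M,\qquad M\ne0\text{ rigid},
\]
are uniformly bounded on each compact subset of $\Omega$. Here we take the branch of the logarithm which is real on $\RR^n_{>0}$.
\end{theorem}

\begin{proof}
Fix $K$ and apply Proposition~\ref{prop:control} with $r=n$. For every chamber $t$, the function $a_t=h_{t_+,t}$ extends holomorphically to $\Omega_{t_+}(\delta_n)$, with $|a_t|\le C_n$. If $M$ is rigid, then $g_M\in C_t$ for some $t$. By \eqref{eq:a} and the identity theorem,
\[
F_M=\exp(-g_M(a_t))\qquad\text{on }\Omega_{t_+}(\delta_n).
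\]
So $F_M$ has no zero there, and $|\log F_M|\le C_n\|g_M\|$, which is at most a constant times $|M|$.

Let $\Omega$ be the union, over all $K$, of the sets $\{ye^v:y\in\cY,\ \|v\|<\delta_n\}$. Each of these sets is preserved when the arguments of the coordinates are shrunk linearly to $0$. So $\Omega$ deformation retracts onto $\RR^n_{>0}$, and the logarithms agree on overlaps. Both assertions follow.
\end{proof}

\begin{remark}\label{rem:seeds}
By \eqref{eq:CC}, no cluster variable vanishes on the open set $\{x\in(\CC^*)^n:\hat y\in\Omega\}$, which contains $\RR^n_{>0}$. So this set lies in every cluster torus. A change of cluster is biholomorphic near the positive orthant and preserves it. Hence the cluster variables have a common zero-free neighborhood of the positive orthant in the coordinates of any seed, acyclic or not. This covers, for example, all triangulations of a twice-punctured disk considered in \cite{BBGTY24}.
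\end{remark}

\begin{theorem}\label{thm:growth}
Let $M_1,M_2,\dots$ be nonzero rigid modules with $\udim M_k/|M_k|\to d$. Then $|M_k|^{-1}\log F_{M_k}$ converges locally uniformly on $\Omega$ to a holomorphic function $\psi_d$ which depends only on $d$. Consequently, $|M_k|^{-1}\log X_{M_k}$ converges on $\RR^n_{>0}$, with all its derivatives, to the real analytic function
\[
\ell_d(x)=-\sum_{i=1}^n\langle e_i,d\rangle\log x_i+\psi_d(\hat y).
\]
\end{theorem}

\begin{proof}
For $y\in\RR^n_{>0}$ and $M$ rigid, we have $\log F_M(y)=\varphi_y(g_M)$. The function $\varphi_y$ of Section~\ref{sec:body} is homogeneous and continuous. So the sequence converges at $y$ to $\varphi_y(-\langle-,d\rangle)$. By Theorem~\ref{thm:main} and Montel's theorem, the sequence is a normal family on $\Omega$. All its limits agree on $\RR^n_{>0}$, and hence on $\Omega$. The second assertion follows from \eqref{eq:CC} and the Cauchy estimates.
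\end{proof}

\subsection{Consequences}

We first compare with the affine case and give its wild counterpart. Let $Q$ be connected and wild, and let $\rho>1$ be the spectral radius of its Coxeter transformation. By \cite{PT90,Ker96}, there are positive vectors $d^+,d^-$ with $|d^\pm|=1$ such that
\begin{equation}\label{eq:PT}
\rho^{-k}\,\udim\tau^{\pm k}M\longrightarrow\lambda^\pm(M)\,d^\pm,\qquad\lambda^\pm(M)>0 .
\end{equation}
This holds for every indecomposable $M$ which is not preprojective (for the sign $+$) or not preinjective (for the sign $-$).

\begin{corollary}\label{cor:types}
Let $Q$ be connected.
\begin{enumerate}[(a)]
\item Let $Q$ be affine, with minimal imaginary root $\delta$, and put $d=\delta/|\delta|$. Then the growth coefficient of the tubes is $s=2\cosh(|\delta|\,\ell_d)$.
\item Let $Q$ be wild, and let $M$ be an exceptional module as in \eqref{eq:PT}. Then
\[
\rho^{-k}\log X_{\tau^{\pm k}M}\longrightarrow\lambda^\pm(M)\,\ell_{d^\pm}
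\]
on $\RR^n_{>0}$, with all derivatives. The two functions $\ell_{d^\pm}$ are real analytic and do not depend on $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), the vector $d$ is the limit direction of the preprojective modules. Let $g=-\langle-,\delta\rangle$ and $s_k=x^{kg}F_{kg}(\hat y)$ for $k\ge1$. The proof of Theorem~\ref{thm:growth} shows that $|\delta|\,\ell_d=\lim k^{-1}\log s_k$. By \cite[Definition-Lemma 2.7 and Theorem 2.10]{PS26}, we have $s_1=s$ and $s_k=\lambda^k+\lambda^{-k}$, where $\lambda+\lambda^{-1}=s$. All $s_k$ are positive, so we can take $\lambda$ real with $\lambda\ge1$. Thus $|\delta|\,\ell_d=\log\lambda$. Part (b) follows from \eqref{eq:PT} and Theorem~\ref{thm:growth}.
\end{proof}

Finally, we describe the distribution of the submodules counted by a frieze. For $M$ rigid and $y\in\RR^n_{>0}$, the numbers $\chi(\Gr_eM)\,y^e/F_M(y)$ form a probability distribution on dimension vectors.

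\begin{corollary}\label{cor:clt}
Let $M_k$ and $d$ be as in Theorem~\ref{thm:growth}, with $|M_k|\to\infty$.
\begin{enumerate}[(a)]
\item Fix $y\in\RR^n_{>0}$, and let $\mathbf e_k$ be a random dimension vector with the above distribution for $M_k$. Then $(\mathbf e_k-\mathbb E\,\mathbf e_k)/\sqrt{|M_k|}$ converges in law to a centered, possibly degenerate, Gaussian. Its covariance is the Hessian at $v=0$ of $v\mapsto\psi_d(ye^v)$.
\item For every $\beta\in\RR^n$,
\[
\lim_{r\to0}\ \limsup_{k\to\infty}\ \frac1{|M_k|}\log\sum_{|e/|M_k|-\beta|<r}\chi(\Gr_eM_k)
=\inf_{v\in\RR^n}\bigl(\psi_d(e^v)-v\cdot\beta\bigr),
\]
and the same holds with $\liminf$. In particular, this limit is a concave function of $\beta$ with values in $[-\infty,\infty)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The logarithm of the moment generating function of $\mathbf e_k$ is $|M_k|\Lambda_k(v)$, where
\[
\Lambda_k(v)=\frac1{|M_k|}\log\frac{F_{M_k}(ye^v)}{F_{M_k}(y)} .
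\]
By Theorem~\ref{thm:growth}, $\Lambda_k$ converges to $\Lambda(v)=\psi_d(ye^v)-\psi_d(y)$, locally uniformly on a complex neighborhood of $\RR^n$. So the Hessians at $0$ converge, and the third derivatives are uniformly bounded near $0$. Taylor's formula at $v=iu/\sqrt{|M_k|}$ then shows that the characteristic functions in (a) converge to that of the Gaussian.

For (b), take $y=(1,\dots,1)$. The function $\Lambda$ is finite and differentiable on $\RR^n$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ98}, the vectors $\mathbf e_k/|M_k|$ satisfy the large deviation principle whose rate function is the Legendre transform of $\Lambda$. Applying it to small balls around $\beta$ gives the formula.
\end{proof}

\begin{remark}
Our results concern quivers which are mutation equivalent to acyclic ones. Acyclicity enters in an essential way in Propositions~\ref{prop:DW} and~\ref{prop:ladder}. We do not know whether the cluster variables of every quiver with a maximal green sequence have a common zero-free neighborhood of the positive orthant.
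\end{remark}

\end{document}
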